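\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Fr}{\mathrm F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\P}{\mathrm P}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Guided smoothing for diffusion processes\\ in polynomial time}
\author{Claude}
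\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sampling the trajectory of a nonlinear diffusion given noisy observations is expensive: importance weights degenerate exponentially in the dimension $d$ and the time horizon $T$, and the posterior is not log-concave. We prove that the guided Crank--Nicolson sampler of Eklund, Lang and Schauer, when it receives the data in order, samples from the smoothing distribution at a cost polynomial in $d$, $T$ and the inverse accuracy. The linearisation along the true path has to be detectable and stabilised by the guide, and the curvature of the drift, in units of the noise, has to be below a multiple of $1/\sqrt{\log (dT)}$. The dynamics may be chaotic, the noise degenerate and the observations partial. No spatial structure and no warm start are needed. The proof rests on a general theorem on Bayesian computation: for data drawn from the model and revealed gradually, it is enough that the log-posterior is, with high probability, strongly concave in a polynomially small neighbourhood of the true parameter.
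\end{abstract}

\section{Introduction}

Stochastic differential equations with many coupled coordinates are standard models in data assimilation, where the state is seen only in part and through noise. Smoothing asks for the conditional distribution of the whole trajectory given such data. This paper is about its computational cost. Let the signal $X$ solve
\begin{equation}\label{SDE}
\dd X_t=b(X_t)\,\dd t+\sigma\,\dd W_t,\qquad X_0=x_0\in\R^d,
\end{equation}
without explosion on $[0,T]$, where $b$ is three times continuously differentiable and $\sigma\in\R^{d\times d'}$. The data are
\begin{equation}\label{obs}
\dd Y_t=HX_t\,\dd t+\dd\beta_t,\qquad Y_0=0,
\end{equation}
with $H\in\R^{D\times d}$ and independent Brownian motions $W$ and $\beta$.

To sample from the smoothing distribution $\P_{X\mid Y}$, \citet{ELS} use a guided process
\begin{equation}\label{guided}
\dd X_t=b(X_t)\,\dd t+\sigma\bigl((c_t-KX_t)\,\dd t+\dd W^\circ_t\bigr)\tag{$\circ$}
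\end{equation}
and run a Metropolis--Hastings chain with Crank--Nicolson proposals on its driving noise $W^\circ$. Their gain $K=\sigma'P^{-1}$ and offset $c_t=K\nu_t$ come from the backward filter $(\nu,P)$ of a linear auxiliary process. The gain is constant if $P$ is started at a stationary point of its Riccati equation. They show that the chain has the correct stationary distribution and apply it in dimension $d=100$. They do not bound the number of iterations.

Such a bound is not obvious for any algorithm. Importance weights degenerate as $d$ and $T$ grow. For chaotic dynamics the map from the noise to the data has a Lipschitz constant exponential in $T$. The posterior is not log-concave. Nor does it concentrate on a region where the model is nearly linear, unless the noise is as small as a negative power of $d$, because two posterior paths typically differ by order $\sqrt d$ noise units at each time.

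\subsection*{Method and results}

We make one change to the sampler. The data are revealed one time step after the other, and the chain is run for a while after each step. There is a single path, with no weights and no resampling.

Our first main result, theorem~\ref{thm:general}, concerns this scheme for a general Bayesian model. Suppose that no single observation is very informative. Suppose also that at each stage, with high probability, the Hessian of the negative log-posterior is positive definite \emph{at the true parameter}, with polynomial bounds on its size and regularity there. Then the scheme samples the posterior in total variation in polynomial time. Convexity is only needed on a ball of polynomially small radius, which in high dimension carries almost no posterior mass. Nothing is assumed about the shape or the connectedness of the set where it holds.

The idea is to compare with a Langevin diffusion started at the truth. By Bayes' rule this diffusion is stationary, whether or not it mixes. Its path is therefore a curve of typical points, and these are still typical after one more observation. The Langevin flow of the next posterior contracts a neighbourhood of each of them, so it contracts the whole curve. By induction over the observations, the flow started at the truth ends up next to a point that can be computed without knowing the truth. This rules out bottlenecks.

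Our second main result, theorem~\ref{thm:main}, applies this to \eqref{SDE} and \eqref{obs}. In the coordinates $W^\circ$ the Hessian at the truth is a positive form plus a matrix martingale, and the guide keeps the martingale small for a very long time. Assume that the linearisation along the true path is detectable and is stabilised by $K$. Let $\epsilon$ be the Lipschitz constant of $Db$ in the Frobenius norm near this path, and let $R$ bound the dimensions, the horizon, the size of the coefficients and the inverse accuracy. Then the cost is polynomial in $R$ provided that
\begin{equation}\label{threshold}
\epsilon\sqrt{\log R}\le c,
\end{equation}
where $c$ depends only on the stability constants and the operator norms of $\sigma$, $H$ and $K$. Thus $d$ and $T$ may be exponentially large in $\epsilon^{-2}$. For the reaction-diffusion system of \citet{ELS}, observed with $H=hI$, it suffices that $h$ is a large multiple of $\log^{2/3}(dT)$.

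The results have limits. The error is averaged over data generated by the model. The dispersion is constant. We do not decide whether the logarithm in \eqref{threshold} is needed. The constants and exponents are large and have not been optimised, so they give no practical advice on tuning.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a linear or multilinear map, $\|\cdot\|_\Fr$ for the Frobenius norm and $\|\cdot\|_t$ for the norm of $L^2([0,t])$. A prime on a matrix denotes the transpose. The closed ball is $\mathbb B(z,r)$, and $\|\mu-\nu\|_\TV=\sup_E|\mu(E)-\nu(E)|$. We abbreviate $(y_1,\dots,y_k)$ by $y_{1:k}$. We often use that a Brownian motion in $\R^N$ leaves $\mathbb B(0,r)$ before time $s$ with probability at most $2N\exp(-r^2/(2Ns))$.

\subsection*{Related work}
Guided samplers for smoothing are developed in \citet{Mider}, \citet{ELS} and \citet{Pieper}. For the Crank--Nicolson chain, \citet{HSV} prove a spectral gap that survives mesh refinement for a fixed target, and \citet{ALPW} give explicit bounds for convex potentials. Neither gives polynomial dependence on $d$ and $T$ here. Particle filters collapse in high dimension \citep{Snyder}. Local particle filters approximate low-dimensional marginals under weak, spatially local interactions \citep{RvH}. Small noise expansions, from \citet{Picard} to \citet{Kurisaki}, are asymptotic in the noise level for a fixed model.

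Polynomial time bounds for posteriors that are not log-concave are proved by \citet{NicklWang} and \citet{Altmeyer}. They use convexity on a convex region that holds nearly all the posterior mass, and a starting point in that region. \citet{XGP} anneal through increasingly accurate linear measurements and average the error over the data, as we do, with a prior that is log-concave globally or on a large ball. Chains with a cold start can need exponential time \citep{BMNW}. We know of no earlier guarantee based only on curvature at the truth, and of no polynomial bound for nonlinear smoothing in the range \eqref{threshold}.

Several ingredients are known. Moving a sample along a sequence of posteriors goes back at least to \citet{GilksBerzuini} and \citet{Chopin}; see \citet{LMV} for the log-concave case and \citet{Pires} for the analogue in variational assimilation. Annealing is analysed through weak Poincar\'e inequalities \citep{RW} by \citet{HMRW}, who obtain them from covariance bounds along stochastic localisation; see also \citet{DLSS}. Exchanging the truth with a posterior sample is known in statistical physics as the Nishimori identity. Our coupling is related to path coupling \citep{BubleyDyer}, to coupling with the stationary distribution \citep{HayesVigoda} and to synchronisation by noise \citep{FGS}. The new step is to take the connecting path from the dynamics of the previous posterior.

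\subsection*{Outline}
Section~\ref{sec:general} treats general posteriors. Section~\ref{sec:guided} proves the result for guided processes, and section~\ref{sec:app} applies it to three families of systems. Theorems are proved where they are stated. Lemmas and corollaries are proved in appendix~\ref{app:proofs}.

\section{Sampling from posteriors that are convex at the truth}\label{sec:general}

\subsection{The sequential sampler}

Let the unknown $\Theta_0$ be a standard Gaussian vector in $\R^N$, and let $y_1,\dots,y_n$ be random observations in a Euclidean space. We allow a change of coordinates after each observation: $\Theta_k=\tau_k(\Theta_{k-1})$, where $\tau_k$ is a homeomorphism of $\R^N$ depending measurably on $y_{1:k}$. The posterior $\mu_k$ is the law of $\Theta_k$ given $y_{1:k}$. We assume that it has a density proportional to $\e^{-\Phi_k}$ with $\Phi_k\in C^2$, where $\Phi_0(z)=|z|^2/2$. We also assume that, given $y_{1:k-1}$ and $\Theta_{k-1}=z$, the observation $y_k$ has a positive density $p_k(z,\cdot)$ with respect to a $\sigma$-finite measure $\dd y$. The dependence on the data is suppressed in the notation.

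Let $Q(z,\cdot)=\mathrm N(\varrho z,(1-\varrho^2)I)$ with $\varrho\in(0,1)$, and let $\Psi_k(z)=\exp(|z|^2/2-\Phi_k(z))$. The Crank--Nicolson kernel $\Pi_k$ proposes $\tilde z\sim Q(z,\cdot)$ and accepts it with probability $\min(1,\Psi_k(\tilde z)/\Psi_k(z))$. It is reversible for $\mu_k$.

The \emph{sequential sampler} starts from a standard Gaussian vector. For $k=1,\dots,n$ it applies $\tau_k$ to the current state and then makes $m$ steps of $\Pi_k$. We write $\hat\mu_k$ for the law of its state after stage $k$, given the data.

Fix an integer $L\ge\max(n,N)$. A point $z$ is \emph{$k$-regular} if $|z|\le L$ and
\[
\nabla^2\Phi_k\succeq L^{-1}I,\qquad |\nabla\Phi_k|\le L\qquad\text{on }\mathbb B(z,1/L).
\]

\begin{assumption}\label{ass:general}
The integer $L$ exceeds a sufficiently large universal constant, and the following hold with $\delta=L^{-60}$.
\begin{itemize}
\item[(i)] For $0\le k\le n$, the point $\Theta_k$ is $k$-regular with probability at least $1-\delta$.
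\item[(ii)] For $1\le k\le n$, the map $\tau_k$ is $L$-Lipschitz on $\mathbb B(\Theta_{k-1},1/L)$ with probability at least $1-\delta$.
\item[(iii)] For $1\le k\le n$, there is a set $E_k$, depending measurably on $y_{1:k-1}$, such that $\PP(\Theta_{k-1}\notin E_k)\le\delta$ and
\[
\int\frac{p_k(z,y)^2}{p_k(\tilde z,y)}\,\dd y\le L\qquad\text{for all }z,\tilde z\in E_k.
\]
\end{itemize}
\end{assumption}

This assumption is in force throughout the section. Condition (iii) holds, for example, when the likelihood ratios of a single observation are bounded by $L$. It ensures that a point which is typical for one posterior is also typical for the next, even if the point is correlated with the truth.

\begin{lemma}\label{lem:exchange}
Let $Z$ have conditional law $\mu_{k-1}$ given $y_{1:k-1}$, and let $y_k$ be conditionally independent of $Z$ given $(\Theta_{k-1},y_{1:k-1})$. Then, for measurable $f$ with values in $[0,1]$,
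\[
\EE f(Z,y_{1:k})\le2\delta+\bigl(L\,\EE f(\Theta_{k-1},y_{1:k})\bigr)^{1/2}.
\]
\end{lemma}

\subsection{Synchronisation of the Langevin flows}

The flows in this subsection are used only in the analysis. Let $\bar W^0,\dots,\bar W^n$ be independent Brownian motions in $\R^N$, independent of $(\Theta_0,y_{1:n})$. Let $S^k_s(z)$ be the pathwise solution, up to explosion, of
\[
S^k_s(z)=z-\int_0^s\nabla\Phi_k(S^k_u(z))\,\dd u+\sqrt2\,\bar W^k_s ,
\]
and put $S^k=S^k_{L^2}$. This diffusion has the Dirichlet form $\mu_k(|\nabla g|^2)$. As $\mu_k$ is finite, there are cutoff functions increasing to $1$ whose energy tends to zero. The form is therefore recurrent, and hence conservative \citep[section~1.6]{FOT}. So, given $y_{1:k}$, the process $S^k_s(\Theta_k)$ does not explode and is stationary and reversible with law $\mu_k$. The spectral theorem and $1-\e^{-u}\le u$ give
\begin{equation}\label{energy}
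\EE\bigl[(g(S^k(\Theta_k))-g(\Theta_k))^2\mid y_{1:k}\bigr]\le2L^2\mu_k(|\nabla g|^2)
\end{equation}
for bounded smooth $g$ with bounded gradient.

Put $r=(2L)^{-2}$ and $s_j=jL^{-7}$ for $0\le j\le L^9$. We call $z$ \emph{$k$-stable} if, for every $j<L^9$, the point $S^k_{s_j}(z)$ is defined and $k$-regular, and $\sqrt2\,|\bar W^k_s-\bar W^k_{s_j}|\le r/2$ for $s\in[s_j,s_{j+1}]$. Convexity enters only through the next lemma.

\begin{lemma}\label{lem:stable}
The point $\Theta_k$ is $k$-stable with probability at least $1-2L^{-51}$. If $z$ is $k$-stable, then $|S^k_{s_{j+1}}(z)-S^k_{s_j}(z)|\le r$ for all $j<L^9$, and for every $\tilde z\in\mathbb B(z,Lr)$ the point $S^k(\tilde z)$ is defined and
\[
|S^k(\tilde z)-S^k(z)|\le\e^{-L}.
\]
\end{lemma}

Define $\Theta^\circ_0=S^0(0)$ and $\Theta^\circ_k=S^k(\tau_k(\Theta^\circ_{k-1}))$, with the value $0$ in case of explosion. The point $\Theta^\circ_k$ is a function of $y_{1:k}$ and the Brownian motions. It is therefore conditionally independent of $\Theta_k$ given $y_{1:k}$.

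\begin{theorem}\label{thm:sync}
For every $k\le n$,
\begin{equation}\label{sync}
\PP\bigl(|S^k(\Theta_k)-\Theta_k^\circ|>\e^{-L/2}\bigr)\le L^{-14}.
\end{equation}
Consequently there is a function $\omega_k$ of $y_{1:k}$, with $\EE\omega_k\le L^{-14}$, such that almost surely, for all smooth $g\colon\R^N\to[0,1]$ with bounded gradient,
\begin{equation}\label{wpi}
\Var_{\mu_k}(g)\le4L^2\mu_k(|\nabla g|^2)+2\e^{-L}\sup|\nabla g|^2+2\omega_k.
\end{equation}
\end{theorem}

\begin{proof}
For $k\ge1$ call $z$ \emph{$k$-good} if $\tau_k$ is $L$-Lipschitz on $\mathbb B(z,1/L)$ and $\tau_k(z)$ is $k$-stable. Let $f(z,y_{1:k})$ be the probability, over $\bar W^k$, that $z$ is not $k$-good. By (ii) and lemma~\ref{lem:stable}, $\EE f(\Theta_{k-1},y_{1:k})\le3L^{-51}$.

Consider the points on the path of the previous flow started at the truth,
\[
Z^k_j=S^{k-1}_{s_j}(\Theta_{k-1}),\qquad0\le j\le L^9.
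\]
By stationarity each has conditional law $\mu_{k-1}$ given $y_{1:k-1}$. Each is a function of $\Theta_{k-1}$, $y_{1:k-1}$ and $\bar W^{k-1}$, so lemma~\ref{lem:exchange} applies. Since $\bar W^k$ is independent of $(Z^k_j,y_{1:k})$, we obtain
\[
\PP(Z^k_j\text{ is not $k$-good})=\EE f(Z^k_j,y_{1:k})\le2\delta+(3L^{-50})^{1/2}\le2L^{-25}.
\]
There are at most $2L^{10}$ pairs $(k,j)$. Hence, outside an event of probability $4L^{-15}+2L^{-51}\le L^{-14}$, every $Z^k_j$ is $k$-good and $\Theta_0$ is $0$-stable. Then every $\Theta_k=\tau_k(Z^k_0)$ is $k$-stable as well.

On this event we show by induction that $|S^k(\Theta_k)-\Theta^\circ_k|\le\e^{-L/2}$. The flow $S^0$ is an Ornstein--Uhlenbeck flow, so for $k=0$ the distance is $\e^{-L^2}|\Theta_0|\le L\e^{-L^2}$. Suppose the claim holds for $k-1$. In the chain
\[
\Theta_{k-1}=Z^k_0,\quad Z^k_1,\quad\dots,\quad Z^k_{L^9}=S^{k-1}(\Theta_{k-1}),\quad\Theta^\circ_{k-1}
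\]
consecutive points are at distance at most $r$, by lemma~\ref{lem:stable} and because $\e^{-L/2}\le r$. All points except possibly the last are $k$-good. Thus $\tau_k$ maps consecutive points to points at distance at most $Lr$, and $S^k$ maps these to points at distance at most $\e^{-L}$. The two ends of the chain are mapped to $S^k(\Theta_k)$ and $\Theta^\circ_k$. Their distance is at most $(L^9+1)\e^{-L}\le\e^{-L/2}$, which proves \eqref{sync}.

Let $\omega_k$ be the conditional probability of the event in \eqref{sync} given $y_{1:k}$. By the conditional independence of $\Theta_k$ and $\Theta_k^\circ$,
\begin{align*}
\Var_{\mu_k}(g)&\le\EE\bigl[(g(\Theta_k)-g(\Theta^\circ_k))^2\mid y_{1:k}\bigr]\\
&\le2\EE\bigl[(g(\Theta_k)-g(S^k(\Theta_k)))^2\mid y_{1:k}\bigr]+2\EE\bigl[(g(S^k(\Theta_k))-g(\Theta^\circ_k))^2\mid y_{1:k}\bigr].
\end{align*}
The first expectation in the last line is bounded by \eqref{energy}, and the second by $\e^{-L}\sup|\nabla g|^2+\omega_k$.
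\end{proof}

\subsection{Convergence of the sampler}

From now on we take
\begin{equation}\label{tuning}
1-\varrho^2=L^{-6},\qquad m=L^{10}.
\end{equation}
The weak Poincar\'e inequality \eqref{wpi} passes to the Metropolis--Hastings chain.

\begin{lemma}\label{lem:pcn}
There is a function $\bar\omega_k$ of $y_{1:k}$, with $\EE\bar\omega_k\le L^{-12}$, such that almost surely $\Var_{\mu_k}(\Pi_k^mf)\le\bar\omega_k$ for all measurable $f\colon\R^N\to[0,1]$.
\end{lemma}

\begin{theorem}\label{thm:general}
Under assumption~\ref{ass:general}, the sequential sampler with the parameters \eqref{tuning} satisfies
\[
\EE\|\hat\mu_k-\mu_k\|_\TV\le1/L\qquad\text{for all }k\le n.
\]
\end{theorem}

\begin{proof}
Markov kernels do not increase the total variation distance, so
\[
\|\hat\mu_k-\mu_k\|_\TV\le\|\hat\mu_{k-1}-\mu_{k-1}\|_\TV+\|(\mu_{k-1}\circ\tau_k^{-1})\Pi_k^m-\mu_k\|_\TV.
\]
Let $f$ be the indicator of a set that attains the last distance, chosen measurably in $y_{1:k}$. That distance is at most $\mu_{k-1}(F(\cdot,y_{1:k}))$, where
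\[
F(z,y_{1:k})=|(\Pi_k^mf)(\tau_k(z))-\mu_k(f)|\in[0,1].
\]
Since $\tau_k(\Theta_{k-1})$ has conditional law $\mu_k$, lemma~\ref{lem:pcn} gives $\EE F(\Theta_{k-1},y_{1:k})\le\EE\bar\omega_k^{1/2}\le L^{-6}$. Apply lemma~\ref{lem:exchange} to a point $Z$ drawn from $\mu_{k-1}$, conditionally independent of $(\Theta_{k-1},y_k)$ given $y_{1:k-1}$. It gives
\[
\EE\,\mu_{k-1}(F(\cdot,y_{1:k}))\le2\delta+L^{-5/2}.
\]
Now sum over at most $L$ stages and use $\hat\mu_0=\mu_0$.
\end{proof}

\section{Guided processes}\label{sec:guided}

\subsection{The sequential guided sampler}

Let $\Delta=T/n$ and $t_j=j\Delta$. The sampler is built on the \emph{Euler model}
\begin{equation}\label{euler}
x_j=x_{j-1}+\Delta\,b(x_{j-1})+\sqrt\Delta\,\sigma w_j,\qquad y_j=\sqrt\Delta\,Hx_{j-1}+e_j,\qquad1\le j\le n,
\end{equation}
with independent standard Gaussian vectors $w_j$ and $e_j$. When the data come from \eqref{obs}, the sampler receives $y_j=(Y_{t_j}-Y_{t_{j-1}})/\sqrt\Delta$. For a sequence $(x_j)$ we write $\bar x$ for the step function equal to $x_j$ on $[t_j,t_{j+1})$, with $\bar x_T=x_n$.

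Fix a gain $K\in\R^{d'\times d}$. At stage $k$ choose offsets $c^k_1,\dots,c^k_k\in\R^{d'}$ as measurable functions of $y_{1:k}$, for instance from a backward filter. The guide acts up to time $t_k$ and is then switched off. A vector $z\in\R^N$, $N=nd'$, determines a path through the first equation in \eqref{euler} and
\begin{equation}\label{coordinates}
w_j=z_j+\sqrt\Delta\,(c^k_j-Kx_{j-1})\quad(j\le k),\qquad w_j=z_j\quad(j>k).
\end{equation}
This is the Euler scheme for \eqref{guided}, and $z$ holds the normalised increments of $W^\circ$. The map $z\mapsto w$ is a triangular diffeomorphism with Jacobian determinant one. Let $\Theta_k$ be the coordinates of the true path at stage $k$, and let $\tau_k$ be the change from the coordinates of stage $k-1$ to those of stage $k$. In the Euler model we are then in the setting of section~\ref{sec:general}, with
\begin{equation}\label{potential}
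\Phi_k(z)=\frac12\sum_{j\le n}|w_j(z)|^2+\frac12\sum_{j\le k}|y_j-\sqrt\Delta\,Hx_{j-1}(z)|^2.
\end{equation}
The output $\hat x=(\hat x_j)$ of the sampler is the path determined by its final state. One Metropolis--Hastings step needs at most $n$ evaluations of $b$ and no derivatives.

\subsection{Conditions on the true path}

We use three parameters. The number $A\ge1$ bounds the quantities that should not grow with the problem, the integer $R$ bounds those that may grow polynomially, and $\epsilon>0$ bounds the curvature.

\begin{definition}\label{def:tame}
A path $\chi\in C([0,T],\R^d)$ is \emph{tame} if it has the following properties.
\begin{itemize}
\item[(a)] Size: $|v|$, $|b(v)|$, $\|Db(v)\|$ and $\|D^3b(v)\|$ are at most $R$ for all $v\in\bigcup_t\mathbb B(\chi_t,1)$.
\item[(b)] Curvature: $\|D^2b(v)[u,\cdot]\|_\Fr\le\epsilon|u|$ for the same $v$ and all $u\in\R^d$.
\item[(c)] Stabilisation: the propagator of $\dot\xi_t=(Db(\chi_t)-\sigma K)\xi_t$ from time $s$ to time $t\ge s$ has norm at most $A\e^{-(t-s)/A}$.
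\item[(d)] Detectability: for every $t\le T$ and every Lipschitz path $\xi$ with $\xi_0=0$,
\[
\|\xi\|_t\le A\bigl(\|\dot\xi-Db(\chi)\xi\|_t+\|H\xi\|_t\bigr).
\]
\end{itemize}
\end{definition}

Properties (c) and (d) are versions of the two classical hypotheses of linear filtering. If $\sigma=I$ and $Db$ is bounded above, (c) holds with $K$ a multiple of the identity. Property (d) holds if some bounded observer gain makes the linearised equation exponentially stable. Neither restricts the Lyapunov exponents of the signal itself to be negative.

\begin{assumption}\label{ass:main}
We have $\|\sigma\|,\|H\|,\|K\|\le A$ and $|c^k_j|\le R$. For a sufficiently large universal constant $C$,
\[
R\ge\max(C,A,d,d',D,T),\qquad\PP(X\text{ is not tame})\le R^{-C},\qquad CA^{15}\epsilon\sqrt{\log R}\le1 .
\]
\end{assumption}

The bound on the offsets can be enforced by truncation. The assumption is in force for the rest of this section, and we take $n=R^{41}$. In particular $\Delta\le R^{-40}$, $N\le R^{42}$ and $\epsilon\le1/(4A^2)$. The first lemma transfers (c) and (d) to discrete time.

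\begin{lemma}\label{lem:tangent}
Let $\chi$ be tame and $k\le n$. Let $B_0,\dots,B_{k-1}$ be matrices with $\|B_j-Db(\chi_t)\|\le\epsilon$ for $t\in[t_j,t_{j+1}]$. Put $G_{j,j}=I$ and $G_{j+1,i}=(I+\Delta(B_j-\sigma K))G_{j,i}$.
\begin{itemize}
\item[(i)] For $i\le j\le k$ we have $\|G_{j,i}\|\le\psi_{j-i}$, where $\psi_l=A\e^{-l\Delta/(2A)}$. Moreover $\Delta\sum_{l\ge0}\psi_l\le3A^2$ and $\Delta\sum_{l\ge0}\psi_l^2\le2A^3$.
\item[(ii)] For $a_1,\dots,a_k\in\R^{d'}$ and $\xi_j=\sqrt\Delta\sum_{i=1}^jG_{j,i}\sigma a_i$,
\[
\sum_{j\le k}|a_j|^2\le36A^6\,\mathcal I(a),\qquad\mathcal I(a):=\sum_{j\le k}\bigl(|a_j-\sqrt\Delta\,K\xi_{j-1}|^2+\Delta|H\xi_{j-1}|^2\bigr).
\]
\end{itemize}
\end{lemma}

The second lemma compares the Euler model with the diffusion. In the Euler model, let $\mathcal T$ be the event that $\sup_t|\bar x_t-\chi_t|<R^{-4}$ for some tame path $\chi$. Realise the $e_j$ as the normalised increments of a Brownian motion $\tilde\beta$, and put $Y^\Delta_t=\int_0^tH\bar x_s\,\dd s+\tilde\beta_t$. The bridges of $Y^\Delta$ between grid points are independent of $(x,y_{1:n})$. Hence $x$ has the same conditional law given $Y^\Delta$ as given $y_{1:n}$.

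\begin{lemma}\label{lem:euler}
In the Euler model, $\mathcal T$ has probability at least $1-2R^{-C/2}$. On the probability space of the diffusion there is a random sequence $x^\dagger=(x_j^\dagger)$ with
\[
\PP\Bigl(\sup_t|X_t-\bar x^\dagger_t|\ge R^{-4}\Bigr)\le2R^{-C},\qquad\|\P_{x^\dagger,Y}-\P_{x,Y^\Delta}\|_\TV\le R^{-2}.
\]
If $\sigma$ is invertible and $\|\sigma^{-1}\|\le R$, one can take $x^\dagger_j=X_{t_j}$.
\end{lemma}

\subsection{Guiding makes the posterior convex at the truth}

\begin{theorem}\label{thm:convex}
In the Euler model, for every $k\le n$,
\[
\PP\Bigl(\mathcal T\cap\Bigl\{\lambda_{\min}\bigl(\nabla^2\Phi_k(\Theta_k)\bigr)<\frac1{72A^6}\Bigr\}\Bigr)\le N\exp\Bigl(-\frac{10^{-7}}{\epsilon^2A^{29}}\Bigr).
\]
\end{theorem}

\begin{proof}
Define $G_{j,i}$ as in lemma~\ref{lem:tangent}, with $B_j=Db(x_j)$ evaluated on the true path. For $j\le k$, the first two derivatives of $z\mapsto x_j(z)$ at $\Theta_k$ are
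\begin{equation}\label{variations}
\xi_j[a]=\sqrt\Delta\sum_{i=1}^jG_{j,i}\sigma a_i,\qquad
\zeta_j[a,\tilde a]=\Delta\sum_{i=1}^jG_{j,i}D^2b(x_{i-1})\bigl[\xi_{i-1}[a],\xi_{i-1}[\tilde a]\bigr].
\end{equation}
They are functions of $x_0,\dots,x_{j-1}$. The offsets, which may depend on later data, do not appear.

Let $\Gamma$ be the matrix obtained by stacking $K$ on $H$, so that $\|\Gamma\|^2\le2A^2$, and let $g_j=(w_j,e_j)$. At $\Theta_k$ the residuals in \eqref{potential} are the true noise variables. Differentiating twice gives
\begin{equation}\label{hessian}
\nabla^2\Phi_k(\Theta_k)[a,a]=\sum_{j>k}|a_j|^2+\mathcal I(a)-M[a,a],\qquad
M[a,\tilde a]=\sqrt\Delta\sum_{j\le k}\langle g_j,\Gamma\zeta_{j-1}[a,\tilde a]\rangle.
\end{equation}
On $\mathcal T$, property (b) shows that lemma~\ref{lem:tangent} applies. The first two terms in \eqref{hessian} then add up to at least $|a|^2/(36A^6)$.

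Write $M=\sum_{j,l}g_{jl}M_{jl}$, where the $g_{jl}$ are the coordinates of $g_j$. They are independent standard Gaussian variables, and the symmetric $N\times N$ matrices $M_{jl}$ are determined by $g_1,\dots,g_{j-1}$. We bound $\sum M_{jl}^2$ on $\mathcal T$. By lemma~\ref{lem:tangent}(i), the Cauchy--Schwarz inequality and Young's convolution inequality,
\begin{equation}\label{first}
\|\xi_j\|\le\sqrt2\,A^{5/2},\qquad\Bigl(\Delta\sum_{j\le k}|\xi_j[a]|^2\Bigr)^{1/2}\le3A^3|a|.
\end{equation}
By (b) and the first of these bounds,
\[
\|\zeta_j[a,\cdot]\|_\Fr\le\sqrt2\,A^{5/2}\epsilon\,\Delta\sum_{i=1}^j\psi_{j-i}\,|\xi_{i-1}[a]| .
\]
Young's inequality and the second bound now give
\[
\sum_{j,l}|M_{jl}a|^2=\Delta\sum_{j\le k}\|\Gamma\zeta_{j-1}[a,\cdot]\|_\Fr^2\le2A^2\cdot2A^5\epsilon^2\cdot9A^4\cdot9A^6|a|^2 .
\]
So on $\mathcal T$ we have $\sum M_{jl}^2\preceq vI$ with $v=324\,\epsilon^2A^{17}$, which depends on neither $d$ nor $T$.

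We conclude as in \citet{Tropp}. Lieb's concavity theorem gives $\EE\Tr\exp(U+V)\le\Tr\exp(U+\log\EE\e^V)$ for a fixed symmetric $U$ and a random symmetric $V$. Conditionally on the earlier variables, $\exp(\theta g_{jl}M_{jl})$ has mean $\exp(\theta^2M_{jl}^2/2)$. Removing the terms one at a time, from the last to the first, we get
\[
\EE\Tr\exp\Bigl(\theta M-\frac{\theta^2}2\sum_{j,l}M_{jl}^2\Bigr)\le N.
\]
Markov's inequality with $\theta=u/v$ yields $\PP(\mathcal T\cap\{\lambda_{\max}(M)\ge u\})\le N\exp(-u^2/(2v))$. Take $u=1/(72A^6)$.
\end{proof}

\begin{remark}
Formula \eqref{hessian} holds at every $z$, with $g_j$ replaced by the residuals at $z$. It is affine in $z_k$. So $\Phi_k$ is not convex, however small $\epsilon$ is, unless $K\zeta_{k-1}$ vanishes identically. The formula also shows what the guide is for. With $K=0$ and chaotic dynamics, the derivatives \eqref{variations} grow exponentially in time. The gain removes this growth, while the offsets only translate the coordinates.
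\end{remark}

To pass from the truth to a small ball around it, crude bounds suffice.

\begin{lemma}\label{lem:crude}
There is a universal integer $C_1$, not depending on $C$, with the following property. Suppose that $\mathcal T$ occurs and $|w_j|,|e_j|\le R$ for all $j$. Then on $\mathbb B(\Theta_k,R^{-4})$ the quantities $|z|$, $|\nabla\Phi_k(z)|$, $\|D^3\Phi_k(z)\|$ and, for $k<n$, $\|D\tau_{k+1}(z)\|$ are at most $R^{C_1}$.
\end{lemma}

\subsection{Polynomial cost}

\begin{theorem}\label{thm:main}
Let $(X,Y)$ follow \eqref{SDE} and \eqref{obs}, and let assumption~\ref{ass:main} hold. Run the sequential guided sampler on $Y$ with $n=R^{41}$, $L=R^{C_1+42}$ and the parameters \eqref{tuning}. Then, on an extension of the probability space, there is a process $X^\star$ whose conditional law given $Y$ is $\P_{X\mid Y}$, such that
\begin{equation}\label{accuracy}
\PP\Bigl(\sup_{t\le T}|\bar{\hat x}_t-X^\star_t|>\frac1R\Bigr)\le\frac1R.
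\end{equation}
If $\sigma$ is invertible and $\|\sigma^{-1}\|\le R$, then also
\begin{equation}\label{accuracyTV}
\EE\bigl\|\P_{\hat x\mid Y}-\P_{(X_{t_0},\dots,X_{t_n})\mid Y}\bigr\|_\TV\le\frac1R.
\end{equation}
Apart from computing the offsets, the sampler uses at most $R^C$ evaluations of $b$, random draws and arithmetic operations.
\end{theorem}

\begin{proof}
We first check assumption~\ref{ass:general} for the Euler model. Consider the event that $\mathcal T$ occurs, that all $|w_j|$ and $|e_j|$ are at most $R$, and that $\nabla^2\Phi_k(\Theta_k)\succeq I/(72A^6)$ for all $k$. By lemma~\ref{lem:euler} and theorem~\ref{thm:convex}, it fails with probability at most
\[
2R^{-C/2}+4R^{42}\e^{-R/2}+R^{84}\exp(-10^{-7}C^2\log R).
\]
This is at most $L^{-60}$ if $C$ is large enough, because $R\ge C$ and $C_1$ does not depend on $C$.

On this event lemma~\ref{lem:crude} shows that, throughout $\mathbb B(\Theta_k,1/L)$,
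\[
\nabla^2\Phi_k\succeq\Bigl(\frac1{72R^6}-\frac{R^{C_1}}L\Bigr)I\succeq\frac1LI .
\]
The same lemma gives the remaining bounds in (i) and (ii). For (iii) take $E_k=\{z:|x_{k-1}(z)|\le R\}$, in the coordinates of stage $k-1$. This set contains $\Theta_{k-1}$ on $\mathcal T$. For $z,\tilde z\in E_k$ the integral in (iii) equals
\[
\exp\bigl(\Delta|H(x_{k-1}(z)-x_{k-1}(\tilde z))|^2\bigr)\le\exp(4R^{-36})\le L.
\]

By theorem~\ref{thm:general}, in the Euler model the laws of $(\hat x,Y^\Delta)$ and $(x,Y^\Delta)$ are within total variation distance $1/L$. The sampler is a fixed Markov kernel applied to the data. Using lemma~\ref{lem:euler} once for the data and once for the pair of path and data, we obtain for the diffusion
\[
\EE\|\P_{\hat x\mid Y}-\P_{x^\dagger\mid Y}\|_\TV=\|\P_{\hat x,Y}-\P_{x^\dagger,Y}\|_\TV\le2R^{-2}+L^{-1}\le3R^{-2}.
\]
This proves \eqref{accuracyTV}. Given $Y$, let $(X^\star,x^\star)$ have the conditional law of $(X,x^\dagger)$, with $x^\star$ maximally coupled to $\hat x$. The probability in \eqref{accuracy} is then at most $3R^{-2}+2R^{-C}\le1/R$. Finally, the sampler makes $nL^{10}$ Metropolis--Hastings steps and $n$ changes of coordinates, and each costs at most a fixed power of $R$.
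\end{proof}

\section{Applications: Reaction-diffusion and dense networks}\label{sec:app}

Let $T\ge1$ and $\eta\in(0,1/2)$. We say that the sampler has \emph{accuracy $\eta$} if \eqref{accuracy} holds with $\eta$ in place of $1/R$. In each example a parameter $h$ measures the precision of the observations. Theorem~\ref{thm:main} is applied after a change of units, given in the appendix. Any polynomially bounded offsets may be used, including zero.

The first example is the system simulated by \citet{ELS},
\begin{equation}\label{reaction}
\dd X_t=(-5\Lambda X_t+F(X_t))\,\dd t+\dd W_t,\qquad\dd Y_t=hX_t\,\dd t+\dd\beta_t,\qquad X_0=0.
\end{equation}
Here $\Lambda$ is the graph Laplacian of the path with $d$ vertices and $F(x)_i=2x_i-2x_i^3$. Their auxiliary process has drift $-5\Lambda x$, for which the stationary gain is
\begin{equation}\label{gain}
K=-5\Lambda+(25\Lambda^2+h^2I)^{1/2}.
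\end{equation}

\begin{corollary}\label{cor:reaction}
There is a universal constant $C_2$ such that, if $h\ge C_2\log^{2/3}(dT/\eta)$, the sequential guided sampler for \eqref{reaction} with the gain \eqref{gain} has accuracy $\eta$ at cost $(dTh/\eta)^{C_2}$.
\end{corollary}

The corollary is a statement about scaling and does not cover the value $h=5$ used in their experiment.

The next examples have no spatial structure. Let $\kappa\ge1$ and let $f\in C^3(\R^d,\R^d)$ satisfy
\begin{equation}\label{dense}
\|Df\|\le\kappa,\qquad\|Df(x)-Df(\tilde x)\|_\Fr\le\kappa|x-\tilde x|,\qquad|f|\le\kappa d,\qquad\|D^3f\|\le\kappa d.
\end{equation}
An example is $f(x)=J\tanh(x)$, with $\tanh$ applied to each coordinate and $J$ any matrix with $\|J\|\le\kappa/2$. It need not be sparse or symmetric.

\begin{corollary}\label{cor:dense}
Assume \eqref{dense}. There is a constant $C_\kappa$, depending only on $\kappa$, such that the sequential guided sampler with a suitable gain has accuracy $\eta$ at cost $(dTh/\eta)^{C_2}$ for each of the following systems, started at zero.
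\begin{itemize}
\item[(i)] The first order system
\[
\dd X_t=(f(X_t)-X_t)\,\dd t+\dd W_t,\qquad\dd Y_t=hX_t\,\dd t+\dd\beta_t,
\]
if $h\ge C_\kappa\log^{1/3}(dT/\eta)$.
\item[(ii)] The second order system
\[
\dd q_t=p_t\,\dd t,\qquad\dd p_t=(f(q_t)-p_t)\,\dd t+h^{-1}\dd W_t,\qquad\dd Y_t=hq_t\,\dd t+\dd\beta_t,
\]
if $h\ge C_\kappa\log^{1/2}(dT/\eta)$.
\end{itemize}
\end{corollary}

In (ii) the noise acts only on the momenta and only the positions are observed.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of lemma~\ref{lem:exchange}]
Each of $Z$ and $\Theta_{k-1}$ lies outside $E_k$ with probability at most $\delta$. Condition on $(Z,\Theta_{k-1},y_{1:k-1})$ and suppose that both lie in $E_k$. By the Cauchy--Schwarz inequality and $f^2\le f$,
\[
\int f(Z,y_{1:k-1},y)\,p_k(\Theta_{k-1},y)\,\dd y\le\Bigl(L\int f(Z,y_{1:k-1},y)\,p_k(Z,y)\,\dd y\Bigr)^{1/2}.
\]
The pairs $(Z,y_{1:k-1})$ and $(\Theta_{k-1},y_{1:k-1})$ have the same law. So the integral on the right has expectation $\EE f(\Theta_{k-1},y_{1:k})$, and Jensen's inequality finishes the proof.
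\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:stable}]
By stationarity, each $S^k_{s_j}(\Theta_k)$ is $k$-regular with probability at least $1-\delta$. On each interval the condition on $\bar W^k$ fails with probability at most $2N\exp(-r^2L^7/(16N))\le2L\e^{-L^2/256}$. A union bound over the $L^9$ intervals gives the first claim.

Let $z$ be $k$-stable and $s\in[s_j,s_{j+1}]$. Until $S^k_s(z)$ leaves $\mathbb B_j=\mathbb B(S^k_{s_j}(z),1/L)$, it stays within $L\cdot L^{-7}+r/2\le r$ of the centre. Since $r<1/L$, it does not leave, and the second claim follows.

Let $\rho_s=|S^k_s(\tilde z)-S^k_s(z)|$, so that $\rho_0\le Lr=1/(4L)$. As long as $\rho_s\le1/(2L)$, both points lie in the current ball $\mathbb B_j$. The noise cancels in their difference, and the bound on the Hessian gives $\frac{\dd}{\dd s}\rho_s^2\le-2\rho_s^2/L$. Hence $\rho_s$ never reaches $1/(2L)$, and $\rho_{L^2}\le\e^{-L}\rho_0$.
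\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:pcn}]
For $f$ with values in $[0,1]$ put
\[
\mathcal E(f)=\frac12\iint(f(\tilde z)-f(z))^2\,\Pi_k(z,\dd\tilde z)\mu_k(\dd z),\qquad
\mathcal D(f)=\iint(f(\tilde z)-f(z))^2\,Q(z,\dd\tilde z)\mu_k(\dd z).
\]
Write the proposal as $\tilde z=\varrho z+L^{-3}\gamma$, with $\gamma$ standard Gaussian. If $z$ is $k$-regular and $|\gamma|\le L$, then $|\tilde z-z|\le2L^{-2}$. Since $|\nabla\log\Psi_k|\le2L+1$ on $\mathbb B(z,1/L)$, the proposal is then accepted with probability at least $1/2$. Therefore
\[
\mathcal D(f)\le4\mathcal E(f)+\alpha_k,\qquad\alpha_k=\mu_k(\{z\text{ not $k$-regular}\})+2L\e^{-L/2}.
\]

The function $g=Qf$ is smooth, and $\mu_k((f-g)^2)\le\mathcal D(f)$. Gaussian integration by parts gives $\nabla g(z)=\varrho L^3\,\EE[\gamma\,(f(\tilde z)-f(z))]$. Testing against a unit vector, we get $|\nabla g(z)|^2\le L^6\,\EE(f(\tilde z)-f(z))^2\le L^6$. By \eqref{wpi},
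\[
\Var_{\mu_k}(f)\le2\mathcal D(f)+2\Var_{\mu_k}(g)\le(2+8L^8)\mathcal D(f)+4L^6\e^{-L}+4\omega_k\le L^9\mathcal E(f)+\tilde\omega_k,
\]
where $\tilde\omega_k=10L^8\alpha_k+4L^6\e^{-L}+4\omega_k$ has mean at most $5L^{-14}$.

The operator $\Pi_k$ is positive semidefinite on $L^2(\mu_k)$; see \citet{RudolfSprungk}. Indeed, $Q$ is positive semidefinite for the standard Gaussian measure, rejections contribute a non-negative multiplier, and
\[
\min(\Psi_k(z),\Psi_k(\tilde z))=\int_0^\infty\mathbf 1_{\{\Psi_k(z)>u\}}\mathbf 1_{\{\Psi_k(\tilde z)>u\}}\,\dd u.
\]
Hence $\Pi_k^2\preceq\Pi_k$, and
\[
\Var_{\mu_k}(\Pi_kf)\le\Var_{\mu_k}(f)-\mathcal E(f)\le(1-L^{-9})\Var_{\mu_k}(f)+L^{-9}\tilde\omega_k.
\]
The function $\Pi_kf$ again takes values in $[0,1]$. Iterating $L^{10}$ times proves the lemma with $\bar\omega_k=\e^{-L}+\tilde\omega_k$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:tangent}]
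(i) The matrix $F_j=B_j-\sigma K$ has norm at most $3R^2$. So $\Delta^{-1}\log(I+\Delta F_j)$ differs from $F_j$ by at most $9R^4\Delta\le1/(4A^2)$. Thus $G_{j,i}$ is the propagator from $t_i$ to $t_j$ of a linear equation whose coefficient differs from $Db(\chi_t)-\sigma K$ by at most $1/(2A^2)$. By (c), variation of constants and Gronwall's lemma,
\[
\|G_{j,i}\|\le A\exp\Bigl(\Bigl(-\frac1A+\frac A{2A^2}\Bigr)(t_j-t_i)\Bigr)=\psi_{j-i}.
\]
The two sums are bounded by $\Delta\sum_{l\ge0}\e^{-\lambda l\Delta}\le\Delta+1/\lambda$.

(ii) Write $\mathcal I=\mathcal I(a)$ and $t=t_k$. Let $\phi$ be the piecewise linear interpolation of $\xi_0,\dots,\xi_k$. On $(t_{j-1},t_j)$,
\[
\dot\phi=B_{j-1}\xi_{j-1}+\Delta^{-1/2}\sigma(a_j-\sqrt\Delta\,K\xi_{j-1}).
\]
Hence $\theta:=\|\phi-\bar\xi\|_t\le\Delta\|\dot\phi\|_t\le2R\Delta(\|\bar\xi\|_t+\mathcal I^{1/2})$, and
\[
\|\dot\phi-Db(\chi)\phi\|_t\le\epsilon\|\bar\xi\|_t+A\mathcal I^{1/2}+R\theta,\qquad\|H\phi\|_t\le\mathcal I^{1/2}+A\theta.
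\]
Property (d) gives $\|\bar\xi\|_t\le A\epsilon\|\bar\xi\|_t+2A^2\mathcal I^{1/2}+3R^2\theta$. Since $A\epsilon\le1/4$ and $6R^3\Delta\le1/4$, it follows that $\|\bar\xi\|_t\le5A^2\mathcal I^{1/2}$. Finally $(\sum_{j\le k}|a_j|^2)^{1/2}\le\mathcal I^{1/2}+A\|\bar\xi\|_t\le6A^3\mathcal I^{1/2}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:euler}]
An Euler path driven by $W$ may separate from $X$ exponentially fast, so we couple through the stabilised equation. Put $b_K(v)=b(v)-\sigma Kv$ and $V_t=W_t+\int_0^tKX_s\,\dd s$. Then $\dd X_t=b_K(X_t)\,\dd t+\sigma\,\dd V_t$. Define
\[
x^\dagger_0=x_0,\qquad x^\dagger_j=x^\dagger_{j-1}+\Delta\,b_K(x^\dagger_{j-1})+\sigma(V_{t_j}-V_{t_{j-1}}).
\]
Let $\mathcal G$ be the event that $X$ is tame and $|W_t-W_{t_j}|\le R^{-10}$ for all $j$ and $t\in[t_j,t_{j+1}]$. Then $\PP(\mathcal G^c)\le R^{-C}+2R^{42}\exp(-R^{19}/2)\le2R^{-C}$. On $\mathcal G$ we have $|X_t-X_{t_j}|\le2R^{-9}$ for $t\in[t_j,t_{j+1}]$.

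Work on $\mathcal G$, let $\rho_j=x^\dagger_j-X_{t_j}$, and suppose that $|\rho_i|\le1/2$ for $i<j$. For $i<j$ let $B_i$ be the mean of $Db$ over the segment from $X_{t_i}$ to $x^\dagger_i$. By (b) these matrices satisfy the hypothesis of lemma~\ref{lem:tangent}. Moreover
\[
\rho_{i+1}=(I+\Delta(B_i-\sigma K))\rho_i-\int_{t_i}^{t_{i+1}}(b_K(X_s)-b_K(X_{t_i}))\,\dd s,
\]
and the integral has norm at most $4R^{-7}\Delta$. Thus $|\rho_j|\le3A^2\cdot4R^{-7}\le12R^{-5}$. By induction this holds for all $j$, and $\sup_t|X_t-\bar x^\dagger_t|<R^{-4}$ on $\mathcal G$.

Let $u_t=\Gamma(\bar x^\dagger_t-X_t)$, with $\Gamma$ as in the proof of theorem~\ref{thm:convex}, and replace $u_t$ by zero when its norm exceeds $\sqrt2R^{-3}$. This never happens on $\mathcal G$. The process $u$ is adapted and $\int_0^T|u_t|^2\,\dd t\le2R^{-5}$. By Girsanov's theorem,
\[
(\tilde W,\tilde\beta)=(W,\beta)-\int_0^\cdot u_t\,\dd t
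\]
is a Brownian motion under a measure $\QQ$ with $\EE(\dd\QQ/\dd\PP)^2\le\exp(2R^{-5})\le1+4R^{-5}$. The Cauchy--Schwarz inequality gives $\|\PP-\QQ\|_\TV\le R^{-5/2}$ and $\QQ(\mathcal G^c)\le2R^{-C/2}$.

Under $\QQ$, build the Euler model $(x,Y^\Delta)$ from $(\tilde W,\tilde\beta)$. On $\mathcal G$ we have $V_{t_j}-V_{t_{j-1}}=\tilde W_{t_j}-\tilde W_{t_{j-1}}+\Delta Kx^\dagger_{j-1}$ and $\dd Y_t=H\bar x^\dagger_t\,\dd t+\dd\tilde\beta_t$. So $(x,Y^\Delta)=(x^\dagger,Y)$ on $\mathcal G$. Hence $\mathcal G\subset\mathcal T$, and the total variation distance in the lemma is at most $R^{-5/2}+2R^{-C/2}\le R^{-2}$.

If $\|\sigma^{-1}\|\le R$, repeat the change of measure with
\[
u_t=\bigl(\sigma^{-1}(b(X_{t_j})-b(X_t)),\,H(X_{t_j}-X_t)\bigr),\qquad t\in[t_j,t_{j+1}),
\]
truncated in the same way. On $\mathcal G$ we now have $|u_t|\le4R^{-7}$, $x_j=X_{t_j}$ and $Y^\Delta=Y$.
\end{proof}

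\begin{proof}[Proof of lemma~\ref{lem:crude}]
Let $j\le k$, and suppose that $|x_i(z)-x_i|\le1/2$ for all $i<j$ and all $z$ in the ball. Then lemma~\ref{lem:tangent} applies with $B_i=Db(x_i(z))$. As in \eqref{first}, $\|Dx_j(z)\|\le2R^3$ on the ball, so $|x_j(z)-x_j|\le2/R\le1/2$. By induction these bounds hold for all $j\le k$.

The second derivative of $x_j(z)$ is given by \eqref{variations}, evaluated along $x(z)$. The third is given by the same sum, with the term in $D^2b$ replaced by $D^3b$ applied to three first derivatives, plus three terms in which $D^2b$ is applied to a first and a second derivative. By (a), (b) and $\Delta\sum_l\psi_l\le3R^2$, both are bounded by a fixed power of $R$. So are the residuals in \eqref{potential} and their first three derivatives. There are at most $2R^{41}$ residuals, which gives the bounds on $\Phi_k$. The bound on $|z|$ follows from \eqref{coordinates}. Finally, $\tau_{k+1}$ adds $\sqrt\Delta\,Kx_k(z)$ to the block $z_{k+1}$ and then translates, so $\|D\tau_{k+1}\|\le1+2R^4$.
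\end{proof}

In the last two proofs we take $R=\lceil(dTh/\eta)^{C_3}\rceil$ with a large universal constant $C_3$. Let $O$ solve $\dd O_t=-O_t\,\dd t+\dd W_t$ in $\R^d$ with $O_0=0$. Since $O_t=\e^{-t}W_t+\int_0^t\e^{-(t-s)}(W_t-W_s)\,\dd s$, each coordinate of $O$ is bounded by a constant times the largest oscillation of that coordinate of $W$ on a unit interval. Hence, with probability at least $1-R^{-C}$,
\begin{equation}\label{OU}
\max_i\sup_{t\le T}|O^i_t|\le\ell:=C_4\sqrt{\log R},
\end{equation}
where $C_4\ge4$ is universal.

\begin{proof}[Proof of corollary~\ref{cor:reaction}]
Assume \eqref{OU}. The process $U=X-O$ solves $\dot U=-5\Lambda U-5\Lambda O+F(X)+O$. Suppose that $\max_i|U^i|$ reaches $2\ell$ for a first time, say with $U^i=2\ell$. At that time $(\Lambda U)_i\ge0$ and $X^i\ge\ell\ge4$. So $\dot U^i\le20\ell-30\ell+\ell<0$, a contradiction. The case $U^i=-2\ell$ is symmetric. Thus all coordinates of $X$ are bounded by $3\ell$.

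The processes $\sqrt h\,X_{t/h}$ and $\sqrt h\,Y_{t/h}$ solve \eqref{SDE} and \eqref{obs} on $[0,hT]$, with $\sigma=H=I$ and
\[
b(v)=-5h^{-1}\Lambda v+h^{-1/2}F(h^{-1/2}v).
\]
The gain becomes $K/h$, which has norm at most one. The matrix $Db-K/h$ is symmetric and bounded above by $(2-h)h^{-1}I\preceq-I/2$. So (c) holds with $A=2$, and (d) holds because $H=I$. Property (b) holds with $\epsilon=12(3\ell+1)h^{-3/2}$, and (a) holds by the choice of $R$. The last condition of assumption~\ref{ass:main} asks that $h^{3/2}$ exceed a multiple of $\log(dTh/\eta)$. This is true if $C_2$ is large. Since $h\ge1$, accuracy in the new units implies accuracy in the original ones.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:dense}]
Assume \eqref{OU}. In (i) we have $|X_t-O_t|\le\kappa d$. In (ii) we have $|p_t-h^{-1}O_t|\le\kappa d$ and $|q_t|\le T\sup_s|p_s|$. For large $C_\kappa$ this gives (a) in the units chosen below.

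(i) Change units as in the previous proof, so that $b(v)=h^{-1/2}f(h^{-1/2}v)-v/h$ and $\sigma=H=I$. Take $K=I$. For $h\ge2\kappa$, properties (c) and (d) hold with $A=2$. Property (b) holds with $\epsilon=\kappa h^{-3/2}$.

(ii) Take the state $h(q,p)\in\R^{2d}$. Then $b(v_1,v_2)=(v_2,\,hf(v_1/h)-v_2)$, $\sigma=(0,I)'$ and $H=(I,0)$. Property (b) holds with $\epsilon=\kappa/h$. Take $K=(\lambda^2I,(2\lambda-1)I)$ with $\lambda=2\sqrt\kappa$. In the variables $u=\xi_1$ and $v=\xi_1+\xi_2/\lambda$, the equation in (c) reads $\dot u=\lambda(v-u)$ and $\dot v=-\lambda v+\lambda^{-1}Df\,u$. Therefore
\[
\frac{\dd}{\dd t}(|u|^2+|v|^2)\le\Bigl(-\lambda+\frac\kappa\lambda\Bigr)(|u|^2+|v|^2)=-\frac{3\lambda}4(|u|^2+|v|^2).
\]
For (d), let $\rho$ be the second block of $\dot\xi-Db\,\xi$. Then $\dot\xi_2=-\xi_2+Df\,\xi_1+\rho$, and Young's inequality gives $\|\xi_2\|_t\le\kappa\|\xi_1\|_t+\|\rho\|_t$, where $\xi_1=H\xi$. So (c) and (d) hold with a constant $A$ depending only on $\kappa$.

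In both cases the last condition of assumption~\ref{ass:main} follows from the stated bound on $h$ when $C_\kappa$ is large enough.
\end{proof}

\end{document}
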